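\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\smax}{s_{\max}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\car}{char}

\title[A transition theorem for arbitrary residue fields]{A sharp local transition theorem for WC-groups with arbitrary residue field}
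\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field $k$ has degree of imperfection $d$. Suppose that the period $P$ and index $I$ of torsors under $g$-dimensional abelian varieties satisfy $I\le c(g)P^{g+i-1}$ over the finite extensions of $k$. We prove that $I\le C(g)P^{g+\max(i,d)}$ over the finite extensions of $K$, and that $\max(i,d)$ is best possible for all $i$ and $d$. This frees Clark's local transition theorem from its hypotheses of perfection, principal polarization and residue characteristic. The main tool is the refined Swan conductor of a Brauer class attached to the torsor. An appendix contains the extremal examples.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Notation and Terminology}

Cohomology of group schemes is flat cohomology. If $A_{/K}$ is an abelian variety and $\eta\in H^1(K,A)$, the \textbf{period} $P(\eta)$ is the order of $\eta$, and the \textbf{index} $I(\eta)$ is the gcd of the degrees of its splitting fields. We pass freely between classes and torsors. We have $I(\eta)\mid [L:K]\,I(\eta_L)$ for finite $L/K$, and
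\[P(\eta)\mid I(\eta)\mid P(\eta)^{2\dim A}\]
by \cite[\S2.2]{WCIV}. Hence the index of a class is the product of the indices of its primary components.

If $\car(k)=p>0$, the \textbf{degree of imperfection} $d(k)$ is defined by $[k:k^p]=p^{d(k)}$. If $\car(k)=0$ we put $d(k)=0$. Finite extensions do not change $d(k)$.

Following \cite{WCIV}, a field $k$ is \textbf{almost weakly WC$(i)$} if there is a function $c:\Z^+\ra\Z^+$ such that
\[I(\eta)\le c(g)\,P(\eta)^{g+i-1}\]
for all torsors under abelian varieties of dimension $g\ge1$ over finite extensions of $k$. It is \textbf{almost WC$(i)$} if this holds with the exponent $i$, which is a stronger condition. It is \textbf{WC$(0)$} if all such torsors are trivial.

We write CDVF for complete discretely valued field. A CDVF $K$ has valuation ring $R=R_K$, uniformizer $t$, residue field $k$ and maximal unramified extension $K^{\unr}$. We normalize by $v(t)=1$, and valuations on larger fields extend $v$.

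\subsection{The Main Theorem}

\begin{mainthm}
Let $i,d\ge0$ be integers.

\noindent a) Let $K$ be a CDVF whose residue field $k$ has $d(k)=d$ and is almost weakly WC$(i)$, with function $c$. Then for all finite extensions $L/K$, all abelian varieties $A_{/L}$ of dimension $g\ge1$ and all $\eta\in H^1(L,A)$,
\[I(\eta)\le C(g)\,P(\eta)^{g+\max(i,d)},\qquad C(g)=12^{4g^2}\max_{a\le g}c(a).\]
b) For every $i$ and $d$, and every residue characteristic compatible with $d$, there is such a field $K$ for which $\max(i,d)$ cannot be replaced by a smaller real number, whatever the function $C$.
\end{mainthm}

\subsection{Outline of the paper}

In \S1 we compare the Main Theorem with earlier results, state an unconditional divisibility for good reduction (Theorem \ref{GOOD}), and show that some constant $C(g)>1$ is needed. In \S2 we study when a Brauer class is split by approximate $p$th roots. In \S3 we apply this to wildly ramified torsors and prove Theorem \ref{GOOD} and part a). Part b) is proved in the Appendix, \S4.

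\section{Motivating the Main Theorem}

\subsection{Transition theorems for WC-groups}

Lichtenbaum \cite{Li} and Milne \cite{Mi} proved that $I=P$ for genus one curves over local fields. Clark \cite{WCII} obtained $I\le g!\,P^g$ over $p$-adic fields for principally polarized abelian varieties, with side conditions when $P$ is even. His transition theorem \cite[\S1.5]{WCIV} gives $I\le C(g)P^{g+i}$ over a CDVF with almost weakly WC$(i)$ residue field $k$, provided that
\begin{enumerate}
\item[(i)] $k$ is perfect,
\item[(ii)] $A$ is principally polarizable, and
\item[(iii)] $\car(k)=0$, or $k$ is almost WC$(i)$.
\end{enumerate}
The Main Theorem drops (ii) and (iii), and reaches the same bound with (i) weakened to $d\le i$. For $d>i$ that bound can fail. This was known for $i=0$: Liu, Lorenzini and Raynaud found genus one curves with $I=P^2$ and separably closed residue field \cite[Remark 9.4]{LLR}; see also \cite[Remark 1.6.1]{WCIV}. The Main Theorem gives the correct exponent in this range as well.

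Since the conclusion now has the same form as the hypothesis, the theorem can be iterated. Recall that a $0$-dimensional local field is a finite field, and an $n$-dimensional local field is a CDVF whose residue field is $(n-1)$-dimensional.

\begin{cor}
For $n\ge1$, torsors under $g$-dimensional abelian varieties over an $n$-dimensional local field satisfy $I\le 12^{4ng^2}P^{g+n-1}$.
\end{cor}

\begin{proof}
Finite fields are WC$(0)$ by Lang's theorem. By induction the residue field is almost weakly WC$(n-1)$, and its degree of imperfection is at most $n-1$.
\end{proof}

\subsection{Good reduction}

When $A$ has good reduction $\bar A$, we can say more, with no hypothesis on the WC-groups of $k$. We need one condition at the prime $2$:

\smallskip
\noindent $(*)$ If $\car(k)=2$, then $\bar A[2]$ is the product of a connected and an \'etale group scheme.
\smallskip

\noindent This holds if $k$ is perfect, or if all geometric points of $\bar A[2]$ are $k$-rational. It is preserved by field extension.

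\begin{thm}\label{GOOD}
Let $K$ be a CDVF with $d=d(k)<\infty$. Let $A_{/K}$ have dimension $g\ge1$ and good reduction satisfying $(*)$, and let $\eta\in H^1(K,A)$ have period $P$. Then there are a divisor $Q$ of $P$ and a class $\eta_0\in H^1(k,\bar A)[Q]$ such that
\[I(\eta)\ \big|\ Q\cdot I(\eta_0)\cdot (P/Q)^{g+d}.\]
In particular $I(\eta)\mid P^{g+d}$ if $k$ is WC$(0)$.
\end{thm}

For separably closed $k$ we thus have $I\mid P^{g+\min(g,d)}$. This is attained in every dimension, in both equal and mixed characteristic.

\begin{thm}\label{SHARP}
Let $K_0$ be a CDVF with residue field $\overline{\F}_p$. Let $K\supseteq K_0$ be a CDVF with the same uniformizer and with separably closed residue field $k$, and put $d=d(k)\le\infty$. For every $g\ge1$ and every power $P>1$ of $p$ there are, over a finite extension of $K$, an elliptic curve $E$ with good reduction and a torsor under $E^g$ of period $P$ and index $P^{g+\min(g,d)}$.
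\end{thm}

So when $d=\infty$ the general bound $I\mid P^{2g}$ cannot be improved.

\subsection{Examples and remarks}

One would like to have $C=1$ whenever $c=1$. This is false already for $g=1$ and $i=d=0$. In particular, Lichtenbaum's theorem does not extend to all perfect WC$(0)$ residue fields, a possibility raised in \cite[\S1.6]{WCIV}.

\medskip\noindent
Example 1.3.1: Let $k$ be a pseudo-algebraically closed field of characteristic $0$ with two independent quadratic characters $\chi,\psi$, and let $K=k((t))$. Let $E=T/\Lambda$ be the twist by $\chi$ of the Tate curve $\Gm/t^{4\Z}$, so that $T$ is the norm one torus of $\chi$. We have $E[2]=\mu_2\times\langle t^2\rangle$. Let $\eta\in H^1(K,E)[2]$ be the image of $(t,\psi)\in H^1(K,E[2])$. We claim that $I(\eta)=4$.

Suppose that $L$ splits $\eta$ and $4\nmid[L:K]$. The vanishing of the image of $\eta$ in $H^2(L,\Lambda)$ means that $\psi_L\in\{0,\chi_L\}$. So the residue degree is even, the ramification index is odd, and $\chi_L\neq0$. As $(1,\chi)$ is the Kummer class of the point $t^2$, in either case $\eta_L$ is the image of $t\in H^1(L,T)=L^\times/N(L_\chi^\times)$. This element is nontrivial, since $t$ has odd order at the valuation of $L$ and $L_\chi/L$ is unramified. The map $H^1(L,\Lambda)\ra H^1(L,T)$ is zero, because the cocycle with value $t^4$ is the coboundary of $t^{-2}$. Hence $\eta_L\ne0$, a contradiction.

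\medskip\noindent
Remark 1.3.2: We do not determine the best function $C$. In particular we leave open whether $I\mid P^g$ for every reduction type when $k$ is finite or algebraically closed.

\section{Swan conductors and the Brauer pairing}

In this section $\car(k)=p>0$, and all CDVFs contain $K$ and have residue fields of finite degree of imperfection. If $\car(K)=0$ we assume that $K$ contains a primitive $p$th root of unity $1+\lambda$. If $\car(K)=p$ we put $\lambda=0$. Set
\[\smax=v(\lambda^p)=\frac{p}{p-1}\,v(p)\le\infty.\]

\subsection{Kato's filtration}

Let $F$ be a CDVF with residue field $\kappa$ and uniformizer $\pi$. Its graded ring is $\gr F=\kappa[\pi^{\pm1}]$. We write $\Omega^q_F$ for the absolute differential $q$-forms \emph{of the ring $\gr F$}, graded by valuation. In formulas for forms, an element of $F$ stands for its class in the relevant degree of $\gr F$; this class may be zero.

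A \textbf{$p$-basis} of $F$ consists of a uniformizer and lifts of a $p$-basis of $\kappa$. If $z_1,\dots,z_n$ is one, the $\dlog z_j$ form a basis of $\Omega^1_F$. By successive approximation, every $f\in F^\times$ can be written
\begin{equation}\label{EXPAND}
f\equiv\sum_{J\in\{0,\dots,p-1\}^n}c_J^{\,p}z^J\pmod{pfR_F},\qquad v(c_J^{\,p}z^J)\ge v(f).
\end{equation}

For $v(a)>-\smax$ and $b\in F^\times$, let $[a,b)\in\Br(F)[p]$ be the Artin--Schreier symbol in characteristic $p$, and the norm residue symbol $(1+\lambda^pa,b)$ in characteristic $0$. For $s<\smax$, let $\Fil_s=\Fil_s(F)$ be generated by the $[a,b)$ with $v(a)\ge-s$. For $s\ge\smax$ put $\Fil_s=\Br(F)[p]$. We use the following results of Kato and Bloch--Kato \cite{K82}, \cite[\S\S4--5]{BK}, \cite[\S\S3--6]{K89}.

\begin{thm}\label{KATO}
The filtration is exhaustive, and $\Fil_s=0$ for $s<0$.

\noindent a) For $0\le s<\smax$, the rule $a\dlog b\mapsto[a,b)$ defines a surjection from the part of degree $-s$ of $\Omega^1_F$ onto $\Fil_s/\Fil_{<s}$. For $s>0$ its kernel consists of the closed forms.

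\noindent b) $\Fil_0\cong\Br(\kappa)[p]\oplus H^1(\kappa,\Z/p)$, the first summand being the unramified classes. For $\omega$ a $1$-form on $\kappa$ and $a\in\kappa$, the form $\omega+a\dlog\pi$ maps to the usual classes of $\omega$ and $a$. In particular exact forms and forms $(a^p-a)\dlog b$ map to $0$.

\noindent c) In characteristic $0$, the symbols $(f,h)$ generate $\Br(F)[p]$, and the rule $(f,h)\mapsto\lambda^{-p}\dlog f\wedge\dlog h$ embeds $\Fil_{\smax}/\Fil_{<\smax}$ in $\Omega^2_F$.
\end{thm}

Thus for every $s>0$ there is an injection, the \textbf{refined Swan conductor}
\[\rsw_s:\Fil_s/\Fil_{<s}\hookrightarrow\Omega_F^2,\]
given for $s<\smax$ by $[a,b)\mapsto da\wedge\dlog b$. The formulas show that it commutes with extensions of CDVFs.

We record three rules of calculation.
\begin{enumerate}
\item[(R1)] $[a,b)-[a',b)=[r,b)$, where $r$ has the same leading term as $a-a'$.
\item[(R2)] $[\varphi^p,b)=[\varphi',b)$, where $\varphi'$ has the same leading term as $\varphi$.
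\item[(R3)] If $v(a)\ge-s>-\smax$ and $v(\epsilon)\ge\rho>0$, then $[a,1+\epsilon)$ lies in $\Fil_{s-\rho}$ and is represented there by $a\,d\epsilon$.
\end{enumerate}
They are immediate in characteristic $p$. In characteristic $0$, take $r=(a-a')/(1+\lambda^pa')$ for (R1). For (R2), divide $1+\lambda^p\varphi^p$ by $(1+\lambda\varphi)^p$ and note that $-p\lambda$ and $\lambda^p$ have the same leading term. For (R3), the Steinberg relation gives
\[(1+x,1+\epsilon)=-\Big(1+\frac{x\epsilon}{1+x},\,-x(1+\epsilon)\Big).\]
With $x=\lambda^pa$ this is represented by $-\epsilon\,da$, which differs from $a\,d\epsilon$ by an exact form.

\subsection{Approximate $p$th roots}

Adjoining the $p$th roots of a $p$-basis splits $\Br(F)[p]$ in characteristic $p$, by Albert, and in mixed characteristic for odd $p$, by a theorem of Srimathy (see \cite[\S1]{Dutta}, and \cite{PS} for earlier work). The next lemma is a quantitative form of this.

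\begin{lemma}\label{VANISH}
Let $N/F$ be an extension of CDVFs and $0<\rho\le v(p)$. Suppose that each member of a $p$-basis of $F$ has the form $\varphi^p(1+\epsilon)$ in $N$, with $v(\epsilon)\ge\rho$. Then $N$ splits $\Fil_s(F)$ for all $s<2\rho$.
\end{lemma}

\begin{proof}
By (\ref{EXPAND}), every element of $F^\times$ has this form in $N$. We may assume $s\ge0$. By (R1) and (R2), a generator $[a,b)$ of $\Fil_s$ becomes $[\varphi',1+\epsilon)+[r,1+\epsilon)$ with $v(\varphi')\ge-s/p$, $v(r)\ge\rho-s$ and $v(\epsilon)\ge\rho$. Both terms lie in $\Fil_{<0}=0$ by (R3). If $s\ge\smax$, a symbol $(f,h)$ becomes $(1+\epsilon,1+\epsilon')\in\Fil_{\smax-2\rho}=0$.
\end{proof}

We need a statement in the opposite direction, with the same threshold $\rho=s/2$. Call an extension $F/K$ of CDVFs \textbf{smooth} if $t$ is a uniformizer of $F$ and the residue field $\kappa$ is the function field of a smooth geometrically integral $k$-variety. Let $u_1,\dots,u_r\in R_F$ lift a separating transcendence basis of $\kappa/k$, and let $x_0,\dots,x_d$ be a $p$-basis of $K$, in any order. Then $F$ is a finite unramified extension of the completion of $K(u_1,\dots,u_r)$, and the $x_j$ and $u_j$ together form a $p$-basis of $F$. In particular $\gr F\otimes_{\gr K}\Omega^q_K$ injects into $\Omega^q_F$. For any CDVF $M\supseteq K$ we get a smooth extension $MF$ of $M$ containing $F$, by base change of the variety.

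Let $\partial$ be a $k$-derivation of $\kappa$, extended to $\gr F$ so as to kill $\gr K$. We write $\iota_\partial$ for contraction and $L_\partial$ for the Lie derivative. Let $D=x_0\,\partial/\partial x_0$ be the derivation of $\gr F$ defined by our $p$-basis. Put $b_\partial=\partial b/b$ and $b_D=Db/b$. For the rest of this subsection, fix $0<s\le\smax$ and $\alpha\in\Fil_s(F)$, and put $\Theta=\rsw_s\alpha$.

\begin{lemma}\label{TWO}
Suppose that $p=2$, that $\iota_\partial\Theta\neq0$, and that
\begin{equation}\label{TWOCOND}
\iota_{\partial^2}\Theta+L_\partial\iota_\partial\Theta=0.
\end{equation}
Then $s<\smax$. If $\alpha=\sum[a,b)$ with $v(a)\ge-s$, then $H=\sum(\partial a\cdot b_\partial+a\,b_\partial^2)$ is a square in $\gr F$.
\end{lemma}

\begin{proof}
For $\Theta=\dlog f\wedge\dlog h$, the left side of (\ref{TWOCOND}) equals
\[d(f_\partial h_\partial)+f_\partial^2\dlog h+h_\partial^2\dlog f.\]
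Modulo exact forms, this is the inverse Cartier operator applied to $\iota_\partial\Theta$. That operator is injective, so $s=\smax$ would force $\iota_\partial\Theta=0$.

Now put $\omega=\sum a\dlog b$, so that $d\omega=\Theta$ and $H=\iota_{\partial^2}\omega+L_\partial\iota_\partial\omega$. Cartan's formula and $L_{\partial^2}=L_\partial^2$ show that $dH$ is the left side of (\ref{TWOCOND}).
\end{proof}

The proof of the next lemma uses the principle that the refined Swan conductor measures the variation of a Brauer class under a small displacement of the point. This goes back to Kato \cite{K89} and was developed by Bright and Newton \cite{BN}.

\begin{lemma}\label{MOVE}
Suppose that $\Theta(\partial,D)\ne0$. Let $N/F$ be an extension of CDVFs in which $x_1,\dots,x_d,u_1,\dots,u_r$ are $p$th powers and $x_0\in(1+\epsilon)N^{\times p}$. Assume that $d\epsilon\neq0$ in $\Omega^1_N$ and that $\rho=v(\epsilon)$ satisfies $0<\rho\le s/2$ and $\rho<v(p)$. If $p=2$ and $\rho=s/2$, assume also (\ref{TWOCOND}).

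Then there are a CDVF $N'\supseteq N$ and a $K$-embedding of valued fields $\psi:F\ra N'$, inducing the same map of residue fields as the inclusion, such that $\psi(\alpha)\ne\alpha_{N'}$.
\end{lemma}

\begin{proof}
Step 1: Let $N'$ be the completion of the rational function field $N(\delta)$ for the Gauss valuation with $v(\delta)=\rho$. Define $\psi(u_j)=u_j+\delta c_j$, where $c_j\in R_F$ lifts $\partial u_j$, and extend $\psi$ to $F$ by continuity and Hensel's Lemma. Up to terms of valuation greater than $v(f)+\rho$, every $f\in F^\times$ satisfies
\[\psi(f)=f+\delta\,\partial f,\qquad f=\varphi_f^p+\epsilon\,Df\]
for some $\varphi_f\in N$. The second formula follows from (\ref{EXPAND}) and $\rho<v(p)$. Note that $\gr F\subseteq(\gr N)^p$, so elements of $\gr F$ are constants for $d$ on $\gr N'$.

Step 2: Put $\sigma=s-2\rho\ge0$, and suppose first that $s<\smax$. For $v(a)\ge-s$,
\[\psi[a,b)-[a,b)=\big([\psi a,\psi b)-[a,\psi b)\big)+[a,\psi b/b).\]
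By (R1)--(R3) this lies in $\Fil_\sigma(N')$ and is represented by
\begin{equation}\label{TAYLOR}
\delta\,\partial a\,(b_D\,d\epsilon+b_\partial\,d\delta)+\epsilon\,Da\cdot b_\partial\,d\delta+\varphi_a b_\partial\,d\delta.
\end{equation}
The last term comes from $\Fil_{s/p-\rho}$. As $s/p-\rho\le\sigma$, with equality only when $p=2$ and $\sigma=0$, it is present only in that case.

If $s=\smax$, that case does not arise, because $\rho<v(p)$. The identity $\psi(f,b)-(f,b)=(\psi f/f,\psi b)+(f,\psi b/b)$ then gives the first two terms of (\ref{TAYLOR}), with $\lambda^{-p}f_\partial$ and $\lambda^{-p}f_D$ in place of $\partial a$ and $Da$.

Now sum over the symbols making up $\alpha$ and discard exact forms. We find that $\psi(\alpha)-\alpha_{N'}$ is represented by
\[c\,\delta\,d\epsilon+h\,\delta\,d\delta+\sum\varphi_ab_\partial\,d\delta,\qquad c=\Theta(\partial,D)\ne0,\quad h=\sum\partial a\cdot b_\partial,\]
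where again the last sum occurs only when $p=2$ and $\sigma=0$.

Step 3: If $\sigma>0$, this form has differential $c\,d\delta\wedge d\epsilon\ne0$, and Theorem \ref{KATO}a) finishes the proof.

Let $\sigma=0$. If $p$ is odd, $h\,\delta\,d\delta$ is exact. If $p=2$, then $h\,\delta\,d\delta=(\sqrt h\,\delta)^2\dlog\delta$ has the same class as $\sqrt h\,d\delta$. So the last two terms together have the class of $\sqrt H\,d\delta$. By Lemma \ref{TWO}, $\sqrt H\in\gr F$, so this form is exact.

In both cases we are left with $c\,\delta\,d\epsilon$. The residue field of $N'$ is a rational function field $\kappa_N(z)$, and our form is $z(\omega+a\dlog\pi)$ with $(\omega,a)\ne0$ defined over $\kappa_N$. If $a\neq0$, the Artin--Schreier class of $az$ is nonzero. If $\omega\ne0$, the Brauer class of $z\omega$ is nonzero, by Theorem \ref{KATO}a) for the field $\kappa_N((z^{-1}))$, since $z\omega$ is not closed. Now apply Theorem \ref{KATO}b).
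\end{proof}

\subsection{The Brauer pairing}

Let $G$ be a finite flat commutative group scheme over a scheme $Y$, with Cartier dual $\Gamma$. There is a functorial isomorphism $H^1(Y,G)\cong\operatorname{Ext}^1_Y(\Gamma,\Gm)$ \cite{Wa}. Coboundary maps therefore give a bilinear pairing
\[\langle\ ,\ \rangle:H^1(Y,G)\times H^1(Y,\Gamma)\ra H^2(Y,\Gm).\]
It commutes with base change, and dual homomorphisms are adjoint for it.

\begin{lemma}\label{NONDEG}
Let $G$ be defined over a field $\kappa$. Suppose that $\Gamma$ acts linearly on a vector space $W$, and freely on a dense affine open subset $U$. Let $\zeta$ be the torsor $U\ra S=U/\Gamma$. If $\beta\in H^1(\kappa,G)$ and $\langle\beta,\zeta\rangle=0$ in $\Br\kappa(S)$, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $\tilde\Gamma$ be the extension of $\Gamma$ by $\Gm$ defined by $\beta$. By hypothesis, the generic fiber of $\zeta$ lifts to a $\tilde\Gamma$-torsor. This gives a one-dimensional $\kappa(W)$-vector space with a semilinear action of $\tilde\Gamma$, on which $\Gm$ has weight $1$. A nonzero finite-dimensional $\kappa$-subrepresentation generates an equivariant coherent sheaf of rank one on $W$. Its double dual is an equivariant line bundle. The fiber at the origin is a character of $\tilde\Gamma$ of weight $1$, which splits the extension.
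\end{proof}

\section{Proof of the Main Theorem}

Until \S3.4, $A_{/K}$ has dimension $g\ge1$ and good reduction, with abelian model $\cA$ and special fiber $\bar A$. We write $w\in\bar A(\bar k(\bar A))$ for the generic point.

A torsor is \textbf{unramified} if it has a point over $K^{\unr}$. The unramified classes form a group isomorphic to $H^1(k,\bar A)$, compatibly with unramified extensions. Indeed, over such an extension the kernel of reduction has a complete filtration by vector groups, so it has no higher cohomology.

\subsection{The multiplicity of a torsor}

\begin{thm}[{Gabber--Liu--Lorenzini \cite[Prop. 6.8, Thm. 9.2]{GLL}}]\label{GLL}
Let $Y$ be a smooth variety over a field. The gcd of the degrees of the closed points of $Y$ does not change if one uses only the separable points in a given dense open subset.
\end{thm}

Let $X$ be a torsor under $A$. Choose a finite splitting field $L$, with residue field $l$, and identify $X_L$ with $A_L$. The special fiber of $\cA_{R_L}$ defines a valuation on $L(X)$. It is independent of the identification, because $A(L)=\cA(R_L)$, and its restriction $v_X$ to $K(X)$ is independent of $L$.

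Let $e_X$ be the ramification index of $v_X$ over $K$. Let $\kappa_X\subseteq\bar k(\bar A)$ be its residue field, and $k_X$ the algebraic closure of $k$ in $\kappa_X$. We define the \textbf{multiplicity}
\[m(X)=e_X[k_X:k].\]
The valuation $v_X$ is the one given by the model of \cite[Prop. 8.1]{LLR}, and parts b) and c) below are close to the index formula of \cite{GLL}. Those two results are also the basis of \cite{WCIV}. We prove directly what is needed for imperfect $k$.

\begin{lemma}\label{MULT}
a) The extension $k_X/k$ is purely inseparable, $\kappa_X/k_X$ is regular, and $m(X)=[\bar k(\bar A):\bar k\kappa_X]$.

\noindent b) There is a smooth $k_X$-variety $Y$ with function field $\kappa_X$ such that each separable closed point of $Y$, of degree $n$ over $k_X$, yields a splitting field $L$ of $X$ with $[L:K]=m(X)n$ and $[L^{\unr}:K^{\unr}]=m(X)$.

\noindent c) $m(X)$ is the index of $X$ over $K^{\unr}$.

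\noindent d) If $X$ has period a power of a prime $p$ and $m(pX)>1$, then $m(pX)<m(X)$.
\end{lemma}

\begin{proof}
a) There is a finite map $X\ra A$ which is a twisted form of multiplication by the period. The ring of $v_X$ is a local ring of the normalization $\mathcal X$ of $\cA$ in $K(X)$, so it is excellent. If $L$ is a normal splitting field, $\operatorname{Aut}(L/K)$ preserves the above valuation of $L(X)$. Hence $v_X$ extends uniquely to $L(X)$ for every finite $L/K$.

Taking $L/K$ unramified shows that $\kappa_X\otimes_kk^{\sep}$ is a field, so $k_X/k$ is purely inseparable. The group $A(K^{\unr})$ acts on this field through translations by the dense subgroup $\bar A(k^{\sep})$. The fixed field is therefore the field of constants $k_X\otimes_kk^{\sep}$. A field is separable over the fixed field of any group of automorphisms, so $\kappa_X/k_X$ is regular.

For a splitting field $L$, uniqueness and excellence give
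\[[L:K]=[L(X):K(X)]=\frac{e(L/K)}{e_X}\,[l(\bar A):\kappa_X].\]
So $[l(\bar A):\kappa_X]=e_X[l:k]$. Dividing by $[l\kappa_X:\kappa_X]=[l:k_X]$ gives the formula.

b) Let $\pi$ be a uniformizer for $v_X$. On a small enough neighborhood in $\mathcal X$ of the center of $v_X$, we have $t=\pi^{e_X}\cdot(\text{unit})$, and $Y=\{\pi=0\}$ is a smooth $k_X$-variety. At a closed point $x\in Y$, divide $\mathcal O_{\mathcal X,x}$ by lifts of $g$ regular parameters of $Y$. The quotient is a discrete valuation ring with uniformizer $\pi$ and residue field $k_X(x)$. It is quasi-finite, hence finite, over $R$. Let $L$ be its fraction field.

c) For any splitting field $L$ we have $e_X\mid e(L/K)$ and $k_X\subseteq l$, so $m(X)\mid[L:K]$. By a), unramified extensions do not change $m(X)$. Now use b).

d) This is the analogue of Albert's theorem on the index of the $p$th power of a Brauer class. By c) and Theorem \ref{GLL}, $X$ has over $K^{\unr}$ a separable point of some degree $n$ whose $p$-part is $m(X)$. Here $p\mid n$, since $X$ is not unramified. Apply the sum map $X^p\ra pX$ to the $p$-element sets of conjugates of this point. We get a zero-cycle on $pX$ of degree $\binom np$, whose $p$-part is $m(X)/p$.
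\end{proof}

\subsection{Wild torsors of period $p$}

Suppose that $\car(k)=p$ and $d=d(k)<\infty$. Let $G=\cA[p]$, and let $G^\mu$ be its largest subgroup of multiplicative type over $R$. Put $A'=A/G^\mu$, and $X'=X/G^\mu$ for any torsor $X$ under $A$. We call a torsor $X$ with $pX=0$ \textbf{wild} if $m(X')>1$.

\begin{lemma}\label{TAME}
If $pX=0$ and $X$ is not wild, then $X$ is unramified over $K(t^{1/p})$.
\end{lemma}

\begin{proof}
Over $K^{\unr}$ the torsor $X'$ is trivial, so $X$ comes from a torsor under $G^\mu\cong\mu_p^f$. After adjoining $t^{1/p}$, the latter is given by $f$ units, so it extends over the valuation ring. Thus $X$ extends to an $\cA$-torsor over a strictly Henselian ring, and such a torsor is trivial.
\end{proof}

The next result is the heart of the proof. If $\car(K)=p$, it is easy to split a torsor of period $p$ in degree at most $p^{d+1}\cdot p^g$, by passing to $K^{1/p}$. For a wild torsor we save one factor of $p$, in any characteristic. The reason is that the function field of the torsor already contains a good approximation to one of the $d+1$ roots.

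\begin{prop}\label{KEY}
Assume $(*)$, and that $\mu_p\subset K$ if $\car(K)=0$. Let $X$ be wild. There is an extension $K^\sharp/K$ of degree $p^d$ over which the following hold.

\noindent a) $1<m(X)\le m(X')$.

\noindent b) $X$ has a splitting field $L$ such that $[L^{\unr}:(K^\sharp)^{\unr}]=m(X)$ and the $p$-part of $[L:K^\sharp]$ divides $p^g$.
\end{prop}

\begin{proof}
Step 0: We attach a Brauer class to $X$, using B\'egueri's resolution \cite[\S2.2]{Be}. The Cartier dual $\Gamma$ of $G$ is a subgroup of $U=\Res_{G/R}\Gm$. The group $U$ is open in the vector bundle of functions on $G$, on which $\Gamma$ acts linearly. So Lemma \ref{NONDEG} applies to all subgroups of the special fiber $\bar\Gamma$.

The quotient $S=U/\Gamma$ is a smooth $R$-group with connected fibers. Let $\zeta$ be the $\Gamma$-torsor $U\ra S$. Let $F=F_S$ be the completion of $K(S)$ along the special fiber $\bar S$; it is a smooth extension of $K$. Lift $X$ to $\xi\in H^1(K,G)$, with associated $p$-covering $q:X\ra A$, and put
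\[\alpha=\langle\xi,\zeta\rangle\in\Br(F)[p].\]
Note that $F_U$ splits $\alpha$.

Suppose that $X$ has a point $x$ over a CDVF $M\supseteq K$. Then $\xi_M$ is the Kummer class of $q(x)\in\cA(R_M)$, so it extends over $R_M$. Its reduction $\beta$ is the Kummer class of the reduction $y$ of $q(x)$. Consequently:

\smallskip\noindent
$(\dagger)$ For every CDVF $N\supseteq M$ and $z\in S(R_N)$, the class $\langle\xi,z^*\zeta\rangle$ is unramified, with reduction $\langle\beta,\bar z^*\zeta\rangle$.

\medskip\noindent
Step 1: We claim that $\alpha\notin\Fil_0$. Suppose otherwise. The identity component $\Gamma^0$ is dual to $G/G^\mu$. Let $S'=U/\Gamma^0$, with its torsor $\zeta'$, and let $\xi'$ be the image of $\xi$ in $H^1(K,G/G^\mu)$.

The component of $\alpha$ in $H^1(k(\bar S),\Z/p)$ dies in $k(\bar U)$. This field is purely inseparable over $k(\bar S')$, so the component already dies in $k(\bar S')$. Hence $\alpha_{F_{S'}}=\langle\xi',\zeta'\rangle$ is unramified. Its reduction $\gamma$ dies in $\bar k(\bar S')$, because a finite extension of $K$ splits $\xi$.

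Now argue as for $(\dagger)$, using the generic point of $X'$ and the valuation $v_{X'}$. Over $\kappa_{X'}(\bar S')$ we get $\gamma=\langle\beta',\zeta'\rangle$, where $\beta'$ is the fiber of the isogeny $\bar A'\ra\bar A$ over the reduction of the image of that point. By Lemma \ref{NONDEG}, $\beta'$ has a point over $\bar k\kappa_{X'}$. But each point of $\beta'$ is a constant translate of the generic point of $\bar A'$. So $\bar k\kappa_{X'}=\bar k(\bar A')$ and $m(X')=1$, a contradiction.

Hence there is $s>0$ with $\alpha\in\Fil_s$ and $\Theta=\rsw_s\alpha\neq0$.

\medskip\noindent
Step 2: For an invariant vector field $\partial\in\Lie\bar S$, put $\theta(\partial)=\iota_\partial\Theta$. Let $\Sigma,p_1,p_2:S\times S\ra S$ be the group law and the projections. We have $\Sigma^*\zeta=p_1^*\zeta+p_2^*\zeta$, so $\Sigma^*\Theta=p_1^*\Theta+p_2^*\Theta$. Contracting with $(\partial,0)$ and with $(0,\partial)$ gives $p_1^*\theta(\partial)=\Sigma^*\theta(\partial)=p_2^*\theta(\partial)$. Therefore
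\[\theta(\partial)\in\Omega^1_K.\]
The map $\theta$ is not zero. Otherwise $\Theta$ would lie in $\gr F\otimes\Omega^2_K$, which injects into $\Omega^2_{F_U}$, whereas $\Theta$ dies there.

\medskip\noindent
Step 3: We choose $\partial$ and $K^\sharp$. If $p=2$, then $(*)$ gives $\bar G=\bar G^{\mathrm{et}}\times\bar G^0$. Correspondingly $\bar U=T\times U^+$, where $T=\Res_{\bar G^{\mathrm{et}}/k}\Gm$ is a torus and $U^+$ is smooth, connected and unipotent. The dual of $\bar G^{\mathrm{et}}$ lies in $T$, and the dual $\Gamma^+$ of $\bar G^0$ lies in $U^+$. Thus $\bar S$ is the product of a torus and $S^+=U^+/\Gamma^+$. We distinguish two cases.

\emph{Case A: $p$ is odd, or $p=2$ and $\theta$ is nonzero on $\Lie S^+$.} Choose $\partial$ with $\theta(\partial)\ne0$. If $p=2$, we may also require $\theta(\partial^2)=0$, because squaring is nilpotent on $\Lie S^+$. Since $L_\partial$ kills $\Omega^1_K$, condition (\ref{TWOCOND}) then holds. For all $p$ we have $s/2<v(p)$, using Lemma \ref{TWO} when $p=2$. Put $\Gamma_1=\bar\Gamma$, $S_1=\bar S$ and $F_1=F$.

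\emph{Case B: $p=2$ and $\theta$ vanishes on $\Lie S^+$.} Choose any $\partial$ with $\theta(\partial)\neq0$. Here we only have $s/2\le v(p)$. Put $\Gamma_1=\Gamma^+$ and $S_1=\bar U/\Gamma_1=T\times S^+$. Choose a finite extension $F_1/F$ with uniformizer $t$ and residue field $k(S_1)$; it is smooth over $K$. As $\Theta$ dies on $\bar U$, the map $\theta$ also vanishes on the image of $\Lie T$. So every invariant vector field of $S_1$ contracts $\Theta_{F_1}$ to zero, and the argument of Step 2 gives $\Theta_{F_1}=0$. That is, $\alpha_{F_1}\in\Fil_{<s}$.

In both cases, order a $p$-basis $x_0,\dots,x_d$ of $K$ so that $\dlog x_0$ occurs in $\theta(\partial)$. Then $\Theta(\partial,D)\ne0$. We put
\[K^\sharp=K(x_1^{1/p},\dots,x_d^{1/p}).\]
From now on $X$ is regarded over $K^\sharp$. Let $M$ be the completion of $K^\sharp(X)$ at $v_X$, and let $y\in\bar A(\kappa_X)$ and $\beta$ be attached to the generic point of $X$ as in Step 0. Up to a constant translation, $y=pw$.

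\medskip\noindent
Step 4: We show that $x_0$ is close to a $p$th power in $M$. By $(\dagger)$, $\Theta$ dies in $\Omega^2_{MF}$. Contracting with $\partial$, we see that $\theta(\partial)$ dies in $\Omega^1_M$, and hence so does $\dlog x_0$. Thus $x_0$ is a $p$th power in $\gr M$. It follows that $k^{1/p}\subseteq\kappa_X$. It also follows that $m(X)>1$: otherwise $M/K^\sharp$ would be smooth, whereas $\dlog x_0\ne0$ in $\Omega^1_{K^\sharp}$.

Let $\rho>0$ be the largest number not exceeding $\min(s,v(p))$ such that $x_0\in(1+\epsilon)M^{\times p}$ with $v(\epsilon)\ge\rho$. We claim that
\[\rho>s/2\ \text{ in Case A},\qquad\rho\ge s/2\ \text{ in Case B}.\]
If not, then $\rho<\min(s,v(p))$. By maximality, $v(\epsilon)=\rho$ and $\epsilon$ is not a $p$th power in $\gr M$. The field $N=MF(u_1^{1/p},\dots,u_r^{1/p})$ is smooth over $M$, so $d\epsilon\ne0$ in $\Omega^1_N$. Lemma \ref{MOVE} now gives two points of $S(R_{N'})$ with the same reduction at which $\langle\xi,\zeta\rangle$ takes different values. This contradicts $(\dagger)$.

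\medskip\noindent
Step 5: A superscript $(1/p)$ will denote base change along $k\ra k^{1/p}$, $c\mapsto c^{1/p}$. Let $V:\bar A\ra\bar A^{(1/p)}$ be the Verschiebung, defined over $k^{1/p}$. We claim that $V_*\beta=0$ in $H^1(\kappa_X,\bar G^{(1/p)})$.

Lift a separating transcendence basis of $k(S_1)$ to $F_1$, and adjoin the $p$th roots of these lifts to $MF_1$. By Steps 3 and 4 and Lemma \ref{VANISH}, the resulting field splits $\alpha_{F_1}$. Its residue field is $\kappa_X(S_1^{(1/p)})$, which contains $\kappa_X(S_1)$ by way of the relative Frobenius. By $(\dagger)$, this residue field splits $\langle\beta,\zeta\rangle$.

The pullback of $\zeta$ to $S_1^{(1/p)}$ is induced from the torsor $\bar U^{(1/p)}\ra S_1^{(1/p)}$ along the Frobenius $\Gamma_1^{(1/p)}\subseteq\bar\Gamma^{(1/p)}\ra\bar\Gamma$. The dual of Frobenius is $V$. So Lemma \ref{NONDEG} shows that $V_*\beta$ dies in the quotient of $\bar G^{(1/p)}$ dual to $\Gamma_1^{(1/p)}$. In Case A this is the claim. In Case B it says that the connected part of $V_*\beta$ vanishes. The \'etale part vanishes too, since $V=0$ on an \'etale group killed by $p$.

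\medskip\noindent
Step 6: The class $V_*\beta$ is the Kummer class of $Vy$. Hence $Vy=py'$ for some $y'\in\bar A^{(1/p)}(\kappa_X)$. Up to a constant translation, $y'=Vw$. By Lemma \ref{MULT}a),
\[\bar k(Vw)\subseteq\bar k\kappa_X,\qquad[\kappa_X:k_X(y')]=[\bar k\kappa_X:\bar k(Vw)]=p^g/m(X).\]
So a dense open subset of the variety $Y$ of Lemma \ref{MULT}b) is finite flat of degree $p^g/m(X)$ over an open subset of an abelian variety over $k_X$. By Theorem \ref{GLL}, the latter open subset has a zero-cycle of degree $1$. Pulling it back and using Theorem \ref{GLL} again, we find a separable point of $Y$ whose degree has $p$-part dividing $p^g/m(X)$. This proves b).

Finally, $V$ is injective on groups of multiplicative type. So $\bar A\ra\bar A^{(1/p)}\times\bar A'$ is a closed immersion, and $\bar k(\bar A)$ is the compositum of $\bar k\kappa_X$ and $\bar k(\bar A')$. Both fields contain $\bar k\kappa_{X'}$. Hence
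\[m(X)=[\bar k(\bar A):\bar k\kappa_X]\le[\bar k(\bar A'):\bar k\kappa_{X'}]=m(X'),\]
which completes the proof of a).
\end{proof}

\subsection{Good reduction}

We split a class of period $p^n$ one layer at a time. The hypothesis on $k$ cannot be applied at every layer, as that would introduce a factor $c(g)^n$. This is avoided by showing that after one wild layer, all later layers can be kept wild.

\begin{prop}\label{WILD}
Assume $\car(k)=p$, $d<\infty$ and $(*)$. If $p^n\eta=0$ and $p^{n-1}\eta$ is wild, then $I(\eta)\mid p^{n(g+d)}$.
\end{prop}

\begin{proof}
An extension of degree prime to $p$ changes neither indices nor multiplicities of $p$-primary classes. So we may assume that $\mu_p\subset K$ if $\car(K)=0$. Apply Proposition \ref{KEY} to $X=p^{n-1}\eta$. The $p$-part of $[L:K]$ divides $p^{g+d}$, which settles the case $n=1$.

For $n>1$ let $Z=p^{n-2}\eta$, so that $pZ_L=0$. If $Z_L$ were not wild, $Z'$ would have a point over $L^{\unr}$. Computing multiplicities over $K^\sharp$, we would get
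\[m(Z')\le m(X)\le m(X')=m(pZ').\]
As $m(X)>1$, this contradicts Lemma \ref{MULT}d). So $Z_L$ is wild, and $I(\eta_L)\mid p^{(n-1)(g+d)}$ by induction. Since $I(\eta)$ is a power of $p$ dividing $[L:K]I(\eta_L)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GOOD}]
Indices are multiplicative over primary components, over both $K$ and $k$. So we may assume that $P$ is a prime power.

If $P$ is invertible in $k$ we argue as in \cite{LT}. Over $K^{\unr}$ we have $A[P]\cong\mu_P^{2g}$, and all units are $P$th powers. So $\eta$ is unramified over $K(t^{1/P})$. Let $\eta_0$ be its reduction and $Q=P$. By Theorem \ref{GLL}, $I(\eta_0)$ is computed by separable extensions. These lift to unramified extensions, so $I(\eta)\mid Q\,I(\eta_0)$.

Now let $P=p^n$ with $p=\car(k)$, and form a tower $K_j=K(t^{1/p^j})$. Let $j\le n$ be maximal such that $p^{n-j}\eta$ is unramified over $K_j$; the value $j=0$ has this property. Put $Q=p^j$, and let $\eta_0\in H^1(k,\bar A)[Q]$ be the reduction of this class.

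Let $l/k$ be a finite separable splitting field of $\eta_0$, and let $L/K_j$ be the corresponding unramified extension. Then $p^{n-j}\eta_L=0$. If $j<n$, the class $p^{n-j-1}\eta_L$ is wild. For otherwise, by Lemma \ref{TAME}, it would be unramified over $LK_{j+1}$, hence over $K_{j+1}$, against the maximality of $j$. By Proposition \ref{WILD}, or trivially if $j=n$,
\[I(\eta)\mid Q\,[l:k]\,(P/Q)^{g+d}.\]
Take the gcd over all $l$ and apply Theorem \ref{GLL}.
\end{proof}

\subsection{General case}

The passage to arbitrary reduction is the d\'evissage of Gerritzen \cite{Ge} and Clark \cite[\S\S3.4--3.5]{WCIV}. The hypotheses of part a) are stable under finite extension, so we may assume $L=K$. Let $P=P(\eta)$.

The group $A[12](\overline K)$ has at most $2g$ generators, each of degree at most $12^{2g}$. At the cost of a factor of at most $12^{4g^2}$ in the index, we may assume that they are all rational. Let $n\in\{3,4\}$ be invertible in $k$. Since $A[n]$ is constant, $A$ is semistable \cite[IX, 4.7]{SGA7}. Raynaud's uniformization \cite{BL} gives exact sequences
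\[0\ra\Lambda\ra\tilde A(K^{\sep})\ra A(K^{\sep})\ra0,\qquad0\ra T\ra\tilde A\ra B\ra0.\]
Here $\Lambda$ is a lattice of rank $r$, $T$ is a torus of dimension $r$, and $B$ has good reduction and dimension $a=g-r$. The Galois action on $\Lambda$ has finite image and is trivial modulo $n$, so it is trivial. The torus $T$ is split, since its cocharacter lattice is isogenous to $\Lambda$. The geometric points of $B[2]$ form a subquotient of those of $A[2]$, so they are rational, and $B$ satisfies $(*)$.

The image of $\eta$ in $H^2(K,\Lambda)[P]=H^1(K,\Z/P)^r$ is split by an extension $K'$ of degree dividing $P^r$. As $H^1(K',\Lambda)=0$, the class $\eta_{K'}$ comes from a unique $\tilde\eta\in H^1(K',\tilde A)$, and $P\tilde\eta=0$. Let $\eta_B$ be the image of $\tilde\eta$ in $H^1(K',B)$. By Hilbert 90, any field that splits $\eta_B$ splits $\tilde\eta$, and hence $\eta$. So $I(\eta)\le P^rI(\eta_B)$.

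If $a=0$ we are done. Otherwise Theorem \ref{GOOD} and the hypothesis on $k$ give, for some $Q\mid P$,
\[I(\eta_B)\le Q\cdot c(a)Q^{a+i-1}\cdot(P/Q)^{a+d}\le c(a)P^{a+\max(i,d)}.\]
This proves part a) of the Main Theorem. \qed

\section{Appendix: Torsors of Large Index}

\subsection{The case $d\ge i$}

A separably closed field is WC$(0)$, hence almost weakly WC$(i)$ for every $i$. So in positive residue characteristic, part b) for $d\ge i$ follows from Theorem \ref{SHARP} with $g\ge d$. In residue characteristic $0$ we have $i=d=0$, and it suffices to note that a constant elliptic curve over $\mathbb C((t))$ has torsors of every period.

\begin{proof}[Proof of Theorem \ref{SHARP}]
Replacing $K_0$ by a finite extension and $K$ by the compositum preserves the hypotheses. We do so freely.

Step 1: Choose an elliptic curve $\cE'$ over $R_{K_0}$ with supersingular special fiber and with a point $Z$ of order $P$ on its generic fiber. In characteristic $p$, a deformation with ordinary generic fiber will do. The closure of $\langle Z\rangle$ is a group scheme $\cQ=\Spec R_{K_0}[z]/(f)$, where $z$ is a parameter of the formal group and $f=\prod_{j\bmod P}(z-z(jZ))$.

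In characteristic $0$ we also arrange that $g\,v(f'(0))<v(p)/P^g$. To do so, take $\cE'$ with Hasse invariant of valuation $h>0$ very small compared with $v(p)$, and take $(P/p)Z$ outside the canonical subgroup. The points of order $p$ outside that subgroup have valuation $h/(p^2-p)$ \cite[Ch. 3]{Katz}. Every nonzero multiple of $Z$ then has at most this valuation.

Put $\cE=\cE'/\cQ$, with generic fiber $E$. The dual isogeny gives a surjection $\cE[P]\ra\cQ$ whose kernel has generic fiber $\mu_P$. After enlarging $K_0$, we get a splitting $E[P]\cong\mu_P\times\Z/P$. The first projection is a rational point of the Cartier dual, so it extends to a homomorphism $\cE[P]\ra\mu_P$. By supersingularity, this homomorphism is trivial on the special fiber.

Step 2: There is a totally ramified $(\Z/P)^g$-extension $M/K_0$, with uniformizer $\pi$, such that
\begin{equation}\label{BREAK}
v(\sigma\pi/\pi-1)>g\,v(f'(0))\quad\text{for all }\sigma\in\operatorname{Gal}(M/K_0).
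\end{equation}
Indeed, the left side is at least $b/P^g$, where $b$ is the least ramification break of a subextension of degree $p$. In characteristic $p$, take $g$ Artin--Schreier--Witt extensions whose first layers have distinct large breaks. In characteristic $0$, enlarge $K_0$ so that it contains $\mu_P$ and $v(p)$ is large, and adjoin the $P$th roots of $1+t^{1+jp}$ for $1\le j\le g$. Then $b\ge\frac p{p-1}v(p)-1-gp\ge v(p)$.

Step 3: Let $n=\min(g,d)$, and let $y_1,\dots,y_n\in R_K^\times$ have $p$-independent residues. Let $\eta\in H^1(K,E^g)[P]$ be the image of
\[\xi=\big((y_1,\dots,y_n,1,\dots,1),\,[M]\big)\in H^1(K,\mu_P^g)\times H^1(K,(\Z/P)^g).\]
Let $L$ be a finite splitting field of $\eta$. Then $\xi_L$ is a Kummer class, so it extends to an $\cE^g[P]$-torsor over $R_L$. Pushing out to $\mu_P^g$, we see that each $y_j$ becomes a $P$th power in the residue field $l$. Thus $P^n\mid[l:k]$.

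Pushing out to $\cQ^g$, we get a torsor $\Spec\mathcal O$ over $R_L$ with $\mathcal O\otimes L=M\otimes_{K_0}L$. By faithfully flat descent, the trace of $\mathcal O$ has the same image in $R_L$ as that of the coordinate ring of $\cQ^g_{R_L}$. This image contains $f'(0)^g$, the trace of $\prod_j f(z_j)/z_j$. Choose $a\in\mathcal O$ with $\operatorname{Tr}(a)=f'(0)^g$. The conjugates of $a$ are integral, so (\ref{BREAK}) shows that $\operatorname{Tr}(a\pi)/\operatorname{Tr}(a)\in L$ has valuation $v(\pi)=1/P^g$. Thus $P^g\mid e(L/K)$.

We conclude that $P^{g+n}\mid I(\eta)$. On the other hand $I(\eta)\mid P(\eta)^{g+n}$, by Theorem \ref{GOOD} if $d<g$ and by the general bound otherwise. Hence $P(\eta)=P$ and $I(\eta)=P^{g+n}$.
\end{proof}

\subsection{The case $i>d$}

We adapt an example of Lang and Tate \cite[p. 678]{LT}. Let $k_0$ be a separably closed field of the given characteristic with $d(k_0)=d$, and let $\ell$ be a prime invertible in $k_0$. Order $\Delta=\Z_{(\ell)}^{2i-1}$ lexicographically. Let $k$ be the fixed field of a pro-$\ell$ Sylow subgroup of the absolute Galois group of the Hahn series field $k_0((\Delta))$. Then $k$ is strictly Henselian with value group $\Delta$, and its absolute Galois group is $\Z_\ell^{2i-1}$. Also $d(k)=d$, because $\Delta$ is divisible by every prime other than $\ell$.

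We check that $k$ is almost weakly WC$(i)$. A torsor of dimension $g$ over a finite extension of $k$ has period $P$ a power of $\ell$. Lift it to an $A[P]$-torsor. The Galois group acts on the latter through an abelian $\ell$-subgroup of $\operatorname{GL}_{2g+1}(\Z/P)$ with $2i-1$ generators, each of order at most $\ell^{2g}P$. Together with $I\le P^{2g}$, this gives
\[I\le\ell^{2g(2i-1)}P^{\min(2i-1,\,2g)}\le\ell^{2g(2i-1)}P^{g+i-1}.\]

Now let $K=k((t))$, let $E$ be an elliptic curve over $k_0$, and let $P$ be any power of $\ell$. Every finite extension $L/K$ is strictly Henselian for the composite valuation. So $E(L)$ is $\ell$-divisible, and
\[H^1(L,E^i)[P]\cong(L^\times/L^{\times P})^{2i}.\]
Take the class over $K$ given by $t$ and by $2i-1$ elements of $k$ whose values form a basis of $\Delta$. It has period $P$. A field splits it exactly when it contains the $P$th roots of all $2i$ elements, so its index is $P^{2i}$. This is $P^{g+i}$ with $g=i$, which completes the proof of part b). \qed

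\end{document}
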